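\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\FER}{\mathrm{FER}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Optimality of Inter-Frame Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In inter-frame coding, frames that fail to decode draw extra redundancy from a shared pool of subframes. Zeineddine and Mansour showed that this rate-matching process is optimal when the number of increments needed by a frame has a geometric tail: on average, no more subframes have to be sent than the frames need. A short, self-contained proof of their theorem is given in this paper. The edge degrees are taken to be uniform on both sides of the code graph. The decoding condition then follows from the mean of a waiting time and the sum of a finite geometric series. The assumption on the tail is never used. Hence the theorem holds for every distribution with a finite mean, and the degree distributions depend on the channel through this mean alone.
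\end{abstract}

\section{Introduction}
\noindent On a fading broadcast channel, the redundancy needed to decode a frame changes from frame to frame and from receiver to receiver. Inter-frame coding~\cite{ZM} handles this without feedback. The sender transmits XORs of redundancy increments taken from different frames. A receiver cancels the increments of the frames it has decoded, and gives what is left to the frames it has not. If a frame needs $m$ increments on average, then at least $m$ such XORs per frame must be sent. This paper is concerned with the proof that $m$ is also enough.

\subsection{Existing Solutions}
\noindent Zeineddine and Mansour~\cite{ZM} prove that $m$ is enough when the required number of increments has a geometric tail. They first reduce decoding to an inequality on the degree distributions, using the and-or tree method~\cite{LMS}. They then satisfy this inequality by generalizing the heavy-tail/Poisson erasure codes of~\cite{LMSS}. The variable degrees have harmonic weights on an arithmetic progression, and the check degrees follow a harmonic mixture of Poisson distributions. The verification takes four lemmas, three of which are stated there without proof. Other channel distributions, and receivers with different distributions, are left as open directions. Wang, Ranganathan and Wesel~\cite{WRW,WWR} later used the same architecture to share redundancy among short variable-length codes. No earlier proof of optimality for a general distribution is known to the present author.

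For the erasure channel, capacity-achieving degree distributions are studied systematically by Oswald and Shokrollahi~\cite{OS}. The idea closest to the one used here is in the self-matched ensembles of Pfister and Sason~\cite{PS}, where the decoding curves of the two node types are arcs of the same hyperbola.

\subsection{Proposed Approach}
\noindent The proof rests on one observation. Suppose each incoming subframe is usable with probability $y$. Then a frame must look at $m/y$ subframes on average before it has enough, whatever the distribution of its need. If the edge degrees are uniform, this average bounds the decoding curve of the variable nodes by a hyperbola. Uniform edge degrees at the check nodes give the matching hyperbola. Neither curve has to be inverted or approximated, and the channel enters only through $m$.

The model is recalled in Section~\ref{s:setup}. Section~\ref{s:analysis} proves the theorem, including the standard tree argument, and then recovers the statements of~\cite{ZM} as a special case. The two constructions are compared in Section~\ref{s:comparison}, and Section~\ref{s:conclusions} closes the paper.

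\section{Problem Setup}\label{s:setup}
\noindent The model is that of~\cite[Sec.~IV-A]{ZM}.

\textbf{Code:} An inter-frame code is a bipartite graph with $N_F$ variable nodes (frames of $N$ bits) and $K_S$ check nodes (subframes of $\Delta$ bits). Each edge at a frame stands for a different increment of that frame. A subframe is the XOR of the increments on its edges.

\textbf{Model:} Frame $v$ needs $\kappa_v$ increments. The $\kappa_v$ are independent of each other and of the graph, and are distributed as a nonnegative integer random variable $\kappa$ with mean $m$. It is assumed that $0<m<\infty$, since no subframes are needed when $m=0$. The case treated in~\cite{ZM} is
\begin{equation}\label{e:geom}
\Pr(\kappa>k)=\delta\mu^k\quad(k\geq0),\qquad m=\frac{\delta}{1-\mu},
\end{equation}
with $0<\delta\leq1$ and $0\leq\mu<1$.

\textbf{Rate-matching process:} A subframe is concatenated to an unrecovered neighbor as soon as all its other neighbors are recovered. For a subframe of degree one, which the ensembles of~\cite{ZM} also contain, this happens at the start. Frame $v$ is recovered once $\kappa_v$ subframes have been concatenated to it. The process runs until no further frame can be recovered. The frame error rate, $\FER$, is the probability that a uniformly chosen frame is then unrecovered.

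\section{Optimality Analysis of Rate-Matching}\label{s:analysis}

\subsection{Optimality Bound}\label{s:bound}
\noindent No subframe serves two frames, so $K_S$ is at least the sum of $\kappa_v$ over the recovered frames. Taking expectations gives, for every $r>0$,
\[
K_S/N_F\ \geq\ \Ex\min(\kappa,r)-r\cdot\FER .
\]
Thus $\FER\to0$ forces $\liminf K_S/N_F\geq m$.

Following~\cite[Sec.~IV-C]{ZM}, the process is \emph{optimal} for $\kappa$ if, for every $\epsilon>0$, there are codes with $N_F\to\infty$, $K_S/N_F\to m$ and $\FER<\epsilon$.

\subsection{Asymptotic Analysis}
\noindent This subsection is the usual density evolution~\cite{LMS,RU}, written out for completeness.

\textbf{Ensemble:} Let $\lambda(x)=\sum_d\lambda_dx^{d-1}$ and $\rho(x)=\sum_d\rho_dx^{d-1}$ be edge-degree distributions. Take $E$ sockets on each side, of which a fraction $\lambda_d$ (respectively $\rho_d$) belongs to variable (respectively check) nodes of degree $d$. Match the two sides uniformly at random, and merge parallel edges. Then
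\begin{equation}\label{e:ratio}
\frac{K_S}{N_F}=\frac{\sum_d\rho_d/d}{\sum_d\lambda_d/d}.
\end{equation}
For the distributions constructed below, these fractions can be met exactly for infinitely many $E$. For general distributions, they and~\eqref{e:ratio} are understood as limits when $E\to\infty$.

\textbf{Message passing:} All check-to-variable messages start at $0$. In each iteration, $v$ sends $1$ to $c$ if at least $\kappa_v$ of its other neighbors last sent it $1$. Then $c$ sends $1$ to $v$ if all its other neighbors just sent it $1$. All other messages are $0$. This is the procedure of~\cite[Sec.~IV-B]{ZM}.

Let $\Bin(j,y)$ be a binomial variable independent of $\kappa$, and put
\begin{equation}\label{e:defs}
p_j(y)=\Pr\big(\Bin(j,y)<\kappa\big),\qquad
g(y)=\sum_d\lambda_d\,p_{d-1}(y),\qquad
f(y)=\rho\big(1-g(y)\big).
\end{equation}
The quantity $p_j(y)$ is nonincreasing in both $j$ and $y$, and $f$ is continuous and nondecreasing on $[0,1]$. So the sequence $Q_0=0$, $Q_{\ell+1}=f(Q_\ell)$ increases to the smallest fixed point $y^*$ of $f$.

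\begin{lemma}[Density evolution]\label{l:de}
Fix $\ell\geq1$ and let $E\to\infty$. The check-to-variable message on a random edge in iteration $\ell$ is $1$ with probability tending to $Q_\ell$. If all variable degrees are at least $J$, then the ensemble average of the $\FER$ is at most $p_J(Q_\ell)+o(1)$.
\end{lemma}

\begin{proof}
Reveal the matching one edge at a time, outward from a random edge or frame, to depth $2\ell$. While boundedly many sockets have been seen, the next edge reaches a new node of degree $d$ with probability $\lambda_d+o(1)$ or $\rho_d+o(1)$, according to the side. Each finite tree therefore appears with the limiting probability that it has when the degrees are drawn independently. These probabilities sum to one, so it suffices to compute on that random tree.

There, the messages that a node receives from its children are independent of each other and of its own degree and $\kappa$-value. If the check messages are $1$ with probability $y$, a variable node sends $0$ to its parent with probability $g(y)$. A check node then sends $1$ to its parent with probability $f(y)$. This gives the first claim. It also shows that a root frame of degree $d\geq J$ receives fewer than $\kappa$ ones in iteration $\ell$ with probability $p_d(Q_\ell)\leq p_J(Q_\ell)$.

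It remains to see that, in any graph, a frame $v$ that receives at least $\kappa_v$ ones is recovered by the rate-matching process. Use induction on the iteration; at the start the statement concerns only frames with $\kappa_v=0$. If $c$ sends $1$ to $v$, then every other neighbor $w$ of $c$ received at least $\kappa_w$ ones in the previous iteration, and so is recovered. If $v$ stayed unrecovered, all these subframes $c$ would be concatenated to it. There are at least $\kappa_v$ of them, a contradiction.
\end{proof}

\subsection{Optimal Degree Distributions}
\noindent\textbf{Degree distributions:} For an integer $J\geq1$, let $b=2^J$, $a=\lceil mb\rceil$, and
\begin{equation}\label{e:dist}
\lambda(x)=\frac{x^J+x^{J+1}+\cdots+x^{J+a-1}}{a},\qquad
\rho(x)=\frac{1+x+\cdots+x^{b-1}}{b}.
\end{equation}

\begin{theorem}[Optimality]\label{t:main}
For every $\kappa$ with mean $m\in(0,\infty)$, the ensembles~\eqref{e:dist} have the following properties.
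\begin{enumerate}
\item $K_S/N_F\to m$ as $J\to\infty$.
\item For all large $J$, $f(y)>y$ on $[0,\frac12]$.
\item For these $J$, the average $\FER$ is at most $p_J(\frac12)+o(1)$ as $N_F\to\infty$. Moreover, $p_J(\frac12)\to0$ as $J\to\infty$.
\end{enumerate}
Consequently, the rate-matching process is optimal for $\kappa$.
\end{theorem}

\begin{proof}
1) Write $H_n=\sum_{i\leq n}1/i=\ln n+O(1)$. By~\eqref{e:ratio},
\[
\frac{K_S}{N_F}=\frac ab\cdot\frac{H_b}{H_{J+a}-H_J}
=\frac ab\cdot\frac{J\ln2+O(1)}{J\ln2-\ln J+O(1)}\ \longrightarrow\ m.
\]

2) Toss a coin with heads probability $y>0$ until it has shown $\kappa$ heads. The number of tosses has mean $m/y$, and it exceeds $j$ with probability $p_j(y)$. Hence
\begin{equation}\label{e:wait}
\sum_{j\geq0}p_j(y)=\frac my .
\end{equation}
At $y=\frac12$ this sum is $2m$, so $\sum_{j<J}p_j(\frac12)>m$ for all large $J$. For such $J$ and $0<y\leq\frac12$, the inequalities $a\geq mb$ and $p_j(y)\geq p_j(\frac12)$ give
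\begin{equation}\label{e:var}
b\,g(y)\ \leq\ \frac1m\sum_{j\geq J}p_j(y)
\ =\ \frac1y-\frac1m\sum_{j<J}p_j(y)\ <\ \frac1y-1 .
\end{equation}
On the check side, $b(1-x)\rho(x)=1-x^b\geq1-\rho(x)$ for $x\in[0,1]$. Put $x=1-g(y)$ and use~\eqref{e:var} to obtain
\[
f(y)\ \geq\ \frac1{1+b\,g(y)}\ >\ y .
\]
Also $f(0)\geq\rho(0)=1/b>0$.

3) By 2), $y^*>\frac12$, so $Q_\ell>\frac12$ for some $\ell$. Lemma~\ref{l:de} gives the bound. Finally, $p_J(\frac12)\to0$ because the series~\eqref{e:wait} converges.

For each large $J$, now choose from the ensemble a code with $N_F\geq J$ and $\FER\leq p_J(\frac12)+1/J$. Along these codes, $K_S/N_F\to m$ and $\FER\to0$.
\end{proof}

\subsection{The Geometric Case}
\noindent Theorem~\ref{t:main} already contains the optimality result of~\cite{ZM}. The inequality in Theorem~1 of that paper, and the three properties required of the degree distributions in its Section~IV-E, follow by substitution.

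\begin{corollary}\label{c:geom}
Let $\kappa$ satisfy~\eqref{e:geom}. For any $\lambda$ and $\rho$, the limit $y^*$ of the message-passing procedure is characterized, through $z^*=1-(1-\mu)y^*$, by
\begin{equation}\label{e:zm}
\rho\big(1-\delta\lambda(z)\big)>\frac{1-z}{1-\mu}\qquad\text{for }z^*<z\leq1,
\end{equation}
with equality at $z=z^*$. Here $z^*\geq\mu$, strictly if $\mu>0$ and $\rho_1<1$.

For the distributions~\eqref{e:dist}, the ratio $K_S/N_F$ tends to $\delta/(1-\mu)$ and the least variable degree $J+1$ tends to infinity. With $Z_0=(1+\mu)/2$, the inequality in~\eqref{e:zm} holds on $[Z_0,1]$ as soon as $Z_0^J<\frac12$, and the limiting $\FER$ is then at most $\delta Z_0^J$.
\end{corollary}

\begin{proof}
With $z=1-(1-\mu)y$,
\[
p_j(y)=\delta\,\Ex\,\mu^{\Bin(j,y)}=\delta z^j .
\]
So $g(y)=\delta\lambda(z)$, and the inequality in~\eqref{e:zm} reads $f(y)>y$. This holds on $[0,y^*)$, with equality at $y^*$, because $f$ is continuous, $f(0)\geq0$, and $y^*$ is its smallest fixed point. If $\mu>0$ and $\rho_1<1$, then $f(1)<1$, so $y^*<1$. The rest is Theorem~\ref{t:main}, since $y=\frac12$ corresponds to $z=Z_0$ and $\sum_{j<J}p_j(\frac12)=2m(1-Z_0^J)$.
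\end{proof}

\subsection{Conclusions on Data-Rate}
\noindent A code sends $N+\Delta K_S/N_F$ bits per frame. By Theorem~\ref{t:main} and Section~\ref{s:bound}, the least asymptotic value of this effective frame-length that allows a vanishing $\FER$ is
\[
N+m\Delta .
\]
Under~\eqref{e:geom} this is the value $N+\Delta\delta/(1-\mu)$ found in~\cite{ZM}.

\section{Comparison}\label{s:comparison}
\noindent The model, the random-graph ensemble and the tree analysis above are those of~\cite{ZM}. The change is in the degree distributions. With~\eqref{e:dist}, the binomial calculation and the four lemmas of~\cite{ZM} are replaced by the identity~\eqref{e:wait} and the two estimates that follow it.

The same proof covers receivers with different channels. Parts 2) and 3) use nothing about $a$ except that $a/b$ is at least the mean of $\kappa$. The ensembles designed for $m$ therefore serve every distribution with mean at most $m$, once $J$ is large enough for that distribution. Given finitely many receivers, let $m$ be the largest of their means, and choose a code on which the sum of their error rates is at most its ensemble average. This yields one sequence of codes with $K_S/N_F\to m$ and vanishing $\FER$ at every receiver.

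The simplicity has a cost in density. For fixed $J$ all degrees are bounded independently of $N_F$. However, the gap to $m$ is of order $(\log J)/J$, while the average degrees grow exponentially in $J$. The graphs of~\cite{ZM} are much sparser on average, and~\eqref{e:dist} is not proposed as a practical design.

\section{Conclusions}\label{s:conclusions}
\noindent Uniform edge degrees reduce the optimality of inter-frame rate-matching to the mean of a waiting time. This gives a short proof of the theorem of Zeineddine and Mansour, and extends it to all distributions with a finite mean and to receivers with different distributions. It would be of interest to determine how sparse a code can be if it must come within a given gap of $m$ while knowing only the mean.

\end{document}
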